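\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}

\title{A characterization of polynomial convergence rates in nonparametric regression with functional covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the designs under which polynomial convergence rates are attainable in nonparametric regression with covariates in a Hilbert space and an analytic regression function. No condition is imposed on the distribution of the covariates. At almost every site $x$, a polynomial rate is attainable if and only if the distance between $x$ and the linear hull of the first $m$ covariates decays polynomially in $m$. If this distance is of order $m^{-s}$, then a local polynomial estimator of infinite degree, which needs neither a basis nor tuning parameters, has squared error at most $n^{-2s/(2s+1)+o(1)}$. If the decay is not polynomial, then every estimator misses all polynomial rates for some regression function whose derivatives of all orders are bounded by one, even without noise. The exponent is sharp for Gaussian and log-concave designs.
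\end{abstract}

\section{Introduction}

Suppose that the data $(X_j,Y_j)$, $j=1,\ldots,n$, are i.i.d.\ and satisfy
\begin{equation} \label{eq:model} Y_j \, = \, g(X_j) + \varepsilon_j\,. \end{equation}
The covariates are random elements of $H=L_2([0,1])$, and their distribution $\mu$ is called the design. The regression function $g:H\to\mathbb{R}$ is Borel measurable, and the errors obey $E(\varepsilon_j\mid X_j)=0$ and $E(\varepsilon_j^2\mid X_j)\leq\sigma^2<\infty$. We ask for which designs the value $g(x)$ can be estimated at a rate which is polynomial in $n$. All results remain valid in any separable real Hilbert space.

For linear $g$, polynomial rates are classical, see \cite{CH06} and \cite{HH07}. Without linearity, the rates of kernel estimators are governed by small ball probabilities \cite{FV06}, and under finite smoothness they are typically slower than every power of $n$. For lower bounds we refer to \cite{M12}, \cite{CR16}, \cite{M16} and \cite{AMP25}. Polynomial rates can be recovered by restricting the interactions between the scores of the covariate, as in \cite{JM26}, or by assuming much more smoothness. Jirak, Kneip, Meister and Pahl \cite{JKMP25} take the second route. They show that a local polynomial estimator converges polynomially fast if all Fr\'echet derivatives of $g$ are bounded by one constant. Their design must satisfy a condition on a conditional radial density, and its second moments in a given basis must decay like $\exp(-Cj^\gamma)$ with large $\gamma$. This excludes Brownian motion, for instance.

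Related results exist in operator learning. Reinhardt, Wang and Zech \cite{RWZ24} obtain polynomial rates for holomorphic maps when the design is supported on a cube $\{|\langle x,\psi_j\rangle|\leq j^{-a} \mbox{ for all } j\}$ with $a>1$. For independent uniform coordinates on this cube, Hoang, Wang and Zech \cite{HWZ26} show that the minimax integrated risk has the exponent $2s/(2s+1)$ with $s=a-1/2$. See \cite{ADM23} for noise-free recovery, and \cite{AHRS26} for power series kernels with finitely many variables. These works give sufficient conditions on the design, or lower bounds for particular designs. To our knowledge, no necessary and sufficient condition has been available.

In this paper we give such a condition. Let $V_m$ be the linear hull of $X_1,\ldots,X_m$, and let $s(x)$ be the polynomial order at which $\dist(x,V_m)$ tends to zero. For \emph{every} design and $\mu$-almost every $x$, the following alternative holds.
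\begin{itemize}
\item If $s(x)>0$, then one explicit estimator, the same for all designs, attains the rate $n^{-\kappa}$ under squared loss for all $\kappa<2s(x)/(2s(x)+1)$, provided that $g$ is analytic at $x$.
\item If $s(x)=0$, then no estimator attains any polynomial rate over the supersmooth class of \cite{JKMP25}, even if the design is known and the responses contain no noise.
\end{itemize}
Thus, for analytic $g$, the distance to the linear hull of the sample takes over the role which the distance to the nearest neighbour plays in kernel regression. No small ball, moment or independence assumption on the design is involved. For example, any positive Sobolev smoothness of the paths suffices for a polynomial rate, and Brownian covariates yield $n^{-1/2+o(1)}$.

Several ingredients are known. Leave-one-out bounds for ridge regression go back at least to \cite{Z03}. Li and Zhang \cite{LZ26}, improving on \cite{CD16}, prove that holomorphic maps preserve the polynomial order of Kolmogorov widths. The dimension count in our Lemma \ref{L:app} is a local version of this fact, and we claim no novelty for it. Lower bounds through covariance eigenvalues are due to \cite{MW81}, lower bounds for a single regression function appear in \cite{AGK00}, and random polynomials are used for log-concave designs in \cite{BK25}. The main new step is Lemma \ref{L:key}, which produces a hard family of bounded polynomials for a measure without any product or convexity structure.

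The estimator is defined in Section \ref{Meth}, and Section \ref{GUB} bounds its local risk. Section \ref{PCR} contains the convergence rates. The lower bounds and the characterization, Theorem \ref{T:main}, are given in Section \ref{LB}. Section \ref{Proofs} collects the proofs.

\section{Methodology} \label{Meth}

We use a penalized local polynomial fit in which neither the degree nor the number of variables is truncated. Fix a centre $z\in H$ and a Borel set $\cN\subseteq\{y:\|y-z\|\leq1/2\}$. Let ${\cal F}:=\bigoplus_{k\geq0}H^{\otimes k}$ be the Hilbert sum of the Hilbert tensor powers of $H$, where $H^{\otimes0}=\mathbb{R}$, and put
$$ \Psi(y) \, := \, 1_\cN(y)\cdot\big((y-z)^{\otimes k}\big)_{k\geq0}\,, \qquad \mbox{so that} \qquad \langle\Psi(y),\Psi(y')\rangle \, = \, \frac{1_\cN(y)\,1_\cN(y')}{1-\langle y-z,y'-z\rangle}\,. $$
This is the Drury--Arveson kernel, localized to $\cN$. Note that $\|\Psi(y)\|^2\leq4/3$. Given $m$ observations, let $\hat\theta\in{\cal F}$ minimize $\sum_j|Y_j-\langle\theta,\Psi(X_j)\rangle|^2+\|\theta\|^2$, and define
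\begin{equation} \label{eq:fit} \hat g_\cN(x) \, := \, \langle\hat\theta,\Psi(x)\rangle \, = \, {\bf k}(x)^\dagger({\bf K}+I)^{-1}Y\,. \end{equation}
Here ${\bf K}:=(\langle\Psi(X_j),\Psi(X_{j'})\rangle)_{j,j'}$, ${\bf k}(x):=(\langle\Psi(X_j),\Psi(x)\rangle)_j$, $Y$ is the vector of responses and $\dagger$ denotes transposition. Only inner products between the curves enter (\ref{eq:fit}).

If $z=x$, if $\cN$ is a ball, and if $\theta$ is restricted to degrees below $K$ and to the first $J$ vectors of a basis, then (\ref{eq:fit}) is the estimator of \cite{JKMP25}. Indeed, their multinomial ridge penalty equals $\|\theta\|^2$ on symmetric tensors. We take $J=K=\infty$, so that the basis disappears.

It remains to choose $z$ and $\cN$. Under an arbitrary design, a ball around $x$ may contain curves which are much rougher than $x$. We discard them with the help of a pilot sample. For $n\geq4$ put $L:=\lfloor\log_2n\rfloor-1$ and $m:=2^L$. For $i,r\in\{1,\ldots,L\}$ and $t\in\{1/L,2/L,\ldots,L\}$ define
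\begin{equation} \label{eq:N} \cN(i,r,t) \, := \, \big\{y\,:\,\|y-X_i\|\leq2^{-r^2},\ \dist(y,V_{2^l})\leq2^{-lt}\mbox{ for } l=r,\ldots,L\big\}\,. \end{equation}
These sets depend on $X_1,\ldots,X_m$ only. Given the site $x$, select
\begin{enumerate}
\item the index $i$ of the nearest neighbour of $x$ among $X_1,\ldots,X_L$ (the smallest one in case of ties);
\item the largest $r$ with $\|x-X_i\|\leq2^{-r^2}$;
\item the largest $t$ with $x\in\cN(i,r,t)$.
\end{enumerate}
Our estimator is
\begin{equation} \label{eq:hatg} \hat g_n(x) \, := \, \hat g_{\cN(i,r,t)}(x)\,, \end{equation}
computed with the centre $z=X_i$ from the observations $(X_j,Y_j)$, $m<j\leq2m$. If no such $r$ or $t$ exists, we put $\hat g_n(x):=0$. The procedure uses no knowledge of $\mu$, $g$ or $\sigma$.

\section{General Upper Bound} \label{GUB}

In this section $z$ and $\cN$ are deterministic, and $\hat g_\cN$ is based on $m$ observations. We begin with a bound which holds for all designs.

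\begin{lem} \label{L:ridge}
For every $\theta\in{\cal F}$ and every orthogonal projection $\Pi$ in ${\cal F}$ of finite rank $D$,
$$ E\int_\cN|\hat g_\cN-g|^2\,d\mu \, \leq \, 6\,\Big\{\sup_\cN|g-\langle\theta,\Psi\rangle|^2+\sigma^2\sup_\cN\|\Psi-\Pi\Psi\|^2+\frac{\|\theta\|^2+\sigma^2D}{m}\Big\}\,. $$
\end{lem}

We write $g^{(k)}(y;\cdot)$ for the $k$th Fr\'echet derivative at $y$, and $\|g^{(k)}(y;\cdot)\|$ for the supremum of its modulus over $k$-tuples of unit vectors. For $C\geq1$, let $U_C$ be the set of all $z$ such that $g$ is infinitely differentiable on the open ball of radius $1/C$ around $z$ and satisfies
$$ \|g^{(k)}(y;\cdot)\| \, \leq \, C^{k+1}\,k!\,, \qquad k\geq0\,, $$
on this ball. The set $U_C$ is closed. We call $g$ \emph{analytic at $x$} if $x\in U_C$ for some $C$.

An analytic function need not have the form $\langle\theta,\Psi\rangle$. Already $y\mapsto\|y-z\|^2$ does not, as its second derivative is not Hilbert--Schmidt. However, approximation by such functions is possible if
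\begin{equation} \label{eq:cond} \cN \, \subseteq \, \big\{y\,:\,\|y-z\|\leq2^{-r^2},\ \dist(y,F_l)\leq2^{-lt}\mbox{ for }l=r,\ldots,L\big\} \end{equation}
for some linear subspaces $F_r\subseteq\cdots\subseteq F_L$ with $\dim F_l\leq2^l$.

\begin{lem} \label{L:app}
Let $C\geq1$ and $0<\eta<t$. There is an integer $r_0=r_0(C,t,\eta)$ with the following property. If $z\in U_C$ and (\ref{eq:cond}) holds with $r_0\leq r\leq L$, then for every $\Lambda\in[0,L]$ there are $\theta$ and $\Pi$ as in Lemma \ref{L:ridge} with
\begin{align*}
\|\theta\|^2 & \leq 2C^2\cdot2^{(1+\eta)\Lambda}\,, & \sup_\cN|g-\langle\theta,\Psi\rangle| & \leq 2C\cdot2^{-(t-\eta)\Lambda}\,, \\
D & \leq 2\cdot2^{(1+\eta)\Lambda}\,, & \sup_\cN\|\Psi-\Pi\Psi\| & \leq 2\cdot2^{-(t-\eta)\Lambda}\,.
\end{align*}
\end{lem}

The bounds on $\|\theta\|^2$ and $D$ have the same order. This is why the ridge parameter $1$ in (\ref{eq:fit}) is appropriate for all $t$. Now let $m=2^L$ and $0<\kappa<2t/(2t+1)$. Choose $\Lambda:=L/(2t+1)$ and $\eta:=t-\kappa(2t+1)/2$. Then $2(t-\eta)\Lambda=\kappa L$ and $(1+\eta)\Lambda-L\leq-\kappa L$, so that the two lemmas yield the following result.

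\begin{theo} \label{T:local}
Let $C\geq1$, $t>0$ and $0<\kappa<2t/(2t+1)$. There is an integer $r_0=r_0(C,t,\kappa)$ such that, for every design $\mu$,
$$ E\int_\cN|\hat g_\cN-g|^2\,d\mu \, \leq \, 36\,(C^2+\sigma^2)\cdot m^{-\kappa} $$
whenever $m=2^L$, $z\in U_C$ and (\ref{eq:cond}) holds with $r_0\leq r\leq L$.
\end{theo}

\section{Polynomial Convergence Rates} \label{PCR}

For an infinite i.i.d.\ sequence of covariates we define the \emph{span index} of $x\in H$ by
\begin{equation} \label{eq:s} s(x) \, := \, \liminf_{m\to\infty}\,\frac{\log\big(1/\dist(x,V_m)\big)}{\log m} \, \in \, [0,\infty]\,. \end{equation}
By the Hewitt--Savage zero-one law, the right side is almost surely constant for each $x$. We identify $s(x)$ with this constant, which is a Borel function of $x$ determined by $\mu$. The expression $2s/(2s+1)$ is read as $1$ for $s=\infty$.

\begin{theo} \label{T:up}
Let $\mu$ and $g$ be arbitrary. For $\mu$-almost every $x$ at which $g$ is analytic and $s(x)>0$, the estimator (\ref{eq:hatg}) satisfies
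$$ n^\kappa\,|\hat g_n(x)-g(x)|^2 \, \longrightarrow \, 0 \quad\mbox{almost surely, for all }\ \kappa<\frac{2s(x)}{2s(x)+1}\,. $$
\end{theo}

The span index is easy to bound from below, because the sample spans are as good as any deterministic subspaces.

\begin{lem} \label{L:span}
Let $F_l$, $l\geq1$, be deterministic subspaces with $\dim F_l\leq2^l$. Then, for $\mu$-almost every $x$,
$$ s(x) \, \geq \, \liminf_{l\to\infty}\,l^{-1}\log_2\big(1/\dist(x,F_l)\big)\,. $$
\end{lem}

\begin{ex} \label{ex:paths} {\bf (Regular paths)}
Suppose that $X_1$ almost surely lies in the Sobolev or H\"older space of order $s>0$. Its norm in that space need not have any moments. Taking for $F_l$ the polynomials of degree below $2^l$ gives $s(x)\geq s$ almost everywhere, and hence the rate $n^{-2s/(2s+1)+o(1)}$. In particular, Brownian motion and all processes of bounded variation admit the rate $n^{-1/2+o(1)}$.
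\end{ex}

\begin{ex} \label{ex:eig} {\bf (Eigenvalue decay)}
Let $E\|X_1\|^2<\infty$, let $\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of $E\,X_1\otimes X_1$, and put
\begin{equation} \label{eq:p} p \, := \, \inf\Big\{q>0\,:\,\sum_j\lambda_j^q<\infty\Big\}\,. \end{equation}
Let $F_l$ be spanned by the first $2^l$ eigenfunctions. For $p<q<1$ we have $E\dist(X_1,F_l)^2=\sum_{j>2^l}\lambda_j={\cal O}(2^{-l(1-q)/q})$. By the Borel--Cantelli lemma, $s(x)\geq(1-q)/(2q)$ almost everywhere. Thus Theorem \ref{T:up} covers all $\kappa<1-p$.
\end{ex}

In the same way, the exponential decay condition of \cite{JKMP25}, with any $\gamma>0$, implies $s=\infty$ almost everywhere on the ball considered there. The rate is then $n^{-1+o(1)}$, and their density condition is not needed. The two statements differ in their quantifiers. Theirs concerns a prescribed site and is uniform in $g$. Ours concerns almost every site, and the null set may depend on $g$. For infinite-dimensional Gaussian designs, the sites for which \cite{JKMP25} verify their conditions form a $\mu$-null set.

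\section{Lower Bounds} \label{LB}

The lower bounds hold already in the Banach space $\cG$ of all infinitely differentiable $g:H\to\mathbb{R}$ with
$$ \|g\|_\cG \, := \, \sup_{k\geq0}\,\sup_{y\in H}\,\|g^{(k)}(y;\cdot)\| \, < \, \infty\,. $$
This is the smoothness condition of \cite{JKMP25}, imposed on all of $H$. Such functions are analytic everywhere. An estimator $\tilde g_n$ is any jointly measurable function of the data and the site. It may depend on the distribution of $(X_1,\varepsilon_1)$.

We build elements of $\cG$ from homogeneous polynomials $f$, for which we write $\|f\|:=\sup_{\|u\|\leq1}|f(u)|$. For integers $k,\rho\geq1$ put
$$ w_{k,\rho}(y) \, := \, \operatorname{sinc}\big(\|y\|/(k\rho)\big)^k\,, \qquad \operatorname{sinc}v:=(\sin v)/v\,. $$

\begin{lem} \label{L:window}
We have $|w_{k,\rho}|\leq1$, and $w_{k,\rho}(y)\geq1/2$ for $\|y\|\leq\rho$. Every continuous homogeneous polynomial $f$ of degree $k$ on $H$ satisfies $\|f\,w_{k,\rho}\|_\cG\leq(k\rho)^k\|f\|$.
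\end{lem}

Which polynomials are hard to estimate depends on the design. If it is diffuse on a high-dimensional sphere, then a Gaussian tensor of high order will do. If it is concentrated on clusters, such a tensor can be learned quickly, and one has to place independent bumps on the clusters instead. The next lemma shows that, after passing to a subset, one of these two constructions always succeeds.

\begin{lem} \label{L:key}
For every $\delta\in(0,1/64]$ there are integers $k_*$ and $d_0$ with the following property. Let $d\geq d_0$, and let $\nu$ be a Borel measure on the unit sphere of $\mathbb{R}^d$ with total mass in $[d^{-\delta},1]$ such that
\begin{equation} \label{eq:flat} \int\langle u,v\rangle^2\,d\nu(v) \, \leq \, d^{-1/2} \qquad\mbox{for all unit vectors }u\,. \end{equation}
Then there are a Borel set $S$ with $\nu(S)\geq d^{-4\delta}$, a number $M\geq d^{1/4}$, and a centered Gaussian homogeneous polynomial $f$ of a fixed degree in $\{1,\ldots,k_*\}$, with covariance function $c$, such that
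\begin{itemize}
\item[(a)] $E\|f\|\leq d^\delta$;
\item[(b)] $c(u,u)\geq M^{-16\delta}$ for all $u\in S$;
\item[(c)] the integral operator with kernel $c$ on $L_2(S,\nu)$ has norm at most $M^{-2}$.
\end{itemize}
\end{lem}

By (c), $M$ observations of $f$ explain almost none of the variance in (b). We apply the lemma to blocks of principal components. Since $\mu$ need not have moments, we use the operator
$$ \Gamma \, := \, E\,\frac{X_1\otimes X_1}{1+\|X_1\|^2}\,, $$
whose trace is at most one. Let $\varphi_1,\varphi_2,\ldots$ be orthonormal eigenfunctions for its positive eigenvalues, in decreasing order. Their closed linear hull contains $X_1$ almost surely. Define
$$ {\cal R} \, := \, \Big\{x\in H\,:\,\sum_jj^a\,\langle x,\varphi_j\rangle^2<\infty\mbox{ for some }a>0\Big\}\,. $$

\begin{theo} \label{T:low}
Fix any distribution of $(X_1,\varepsilon_1)$, where $\varepsilon_1=0$ is allowed. For every sequence of estimators $\tilde g_n$ there is a function $g$ with $\|g\|_\cG\leq1$ such that, for $\mu$-almost every $x\notin{\cal R}$ and all $\kappa>0$,
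\begin{equation} \label{eq:fail} \limsup_{n\to\infty}\,P\big[\,|\tilde g_n(x)-g(x)|^2>n^{-\kappa}\big] \, = \, 1\,. \end{equation}
\end{theo}

The function $g$ depends neither on $n$ nor on $x$. By Lemma \ref{L:span}, almost every $x\in{\cal R}$ has $s(x)>0$. Conversely, apply Theorem \ref{T:low} to $\tilde g_n=\hat g_n$, and Theorem \ref{T:up} to the resulting $g$. This shows that almost every $x\notin{\cal R}$ has $s(x)=0$. Combining Theorems \ref{T:up} and \ref{T:low} once more, we arrive at our main result.

\begin{theo} \label{T:main}
Let $\mu$ be any design. The sets $\{s>0\}$ and ${\cal R}$ agree up to a $\mu$-null set. For every Borel set $B\subseteq H$, the following statements are equivalent.
\begin{itemize}
\item[(i)] $s(x)>0$ for $\mu$-almost every $x\in B$.
\item[(ii)] In every model (\ref{eq:model}) with design $\mu$, and for $\mu$-almost every $x\in B$ at which $g$ is analytic, there is some $\kappa>0$ with $n^\kappa|\hat g_n(x)-g(x)|^2\to0$ almost surely.
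\item[(iii)] In the noise-free model there are estimators $\tilde g_n$, possibly depending on $\mu$, such that for every $g$ with $\|g\|_\cG\leq1$ and $\mu$-almost every $x\in B$ there is some $\kappa>0$ with $|\tilde g_n(x)-g(x)|^2={\cal O}_P(n^{-\kappa})$.
\end{itemize}
\end{theo}

Hence the estimator (\ref{eq:hatg}) converges at a polynomial rate wherever any estimator can guarantee one. We do not claim that its exponent is optimal for every single design. It is optimal if, for all $k\geq1$ and some finite constants $C_k$,
\begin{equation} \label{eq:mom} E\langle u,X_1\rangle^{2k} \, \leq \, C_k\,\big(E\langle u,X_1\rangle^2\big)^k\,, \qquad u\in H\,. \end{equation}
This holds for Gaussian designs and, by Borell's lemma, for log-concave designs.

\begin{theo} \label{T:sharp}
Assume $E\|X_1\|^2<\infty$, (\ref{eq:mom}) and $p>0$, with $p$ as in (\ref{eq:p}). Let the errors be $N(0,\sigma^2)$ with $\sigma>0$, and independent of the covariates. Then there is a set $B$ with $\mu(B)>0$ such that, for every sequence of estimators $\tilde g_n$, some $g$ with $\|g\|_\cG\leq1$ satisfies (\ref{eq:fail}) for $\mu$-almost every $x\in B$ and all $\kappa>1-p$.
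\end{theo}

Together with Example \ref{ex:eig}, this identifies $1-p$ as the supremum of the exponents which are attainable almost everywhere.

\begin{ex} {\bf (The covariance does not decide)}
For Gaussian covariates with $\lambda_j\asymp j^{-\alpha}$, $\alpha>1$, the optimal exponent is $1-1/\alpha$. It equals $1/2$ for Brownian motion. Now let $\lambda_j$ be proportional to $1/(j\log^2(j+1))$ with $\sum_j\lambda_j=1$, and let $(\psi_j)_j$ be orthonormal. The centered Gaussian design with covariance $\sum_j\lambda_j\psi_j\otimes\psi_j$ has $p=1$, so that no polynomial rate is attainable almost everywhere. The design with $P[X_1=\psi_j]=P[X_1=-\psi_j]=\lambda_j/2$ has the same covariance, but $s=\infty$ almost everywhere.
\end{ex}

\section{Proofs} \label{Proofs}

\begin{proof}[Proof of Lemma \ref{L:ridge}]
Label the observations by $1,\ldots,m$ and add an independent covariate $X_0$. Let ${\bf K}_+$ be the Gram matrix of $\Psi(X_0),\ldots,\Psi(X_m)$, and put
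$$ {\bf A}:=I-({\bf K}_++I)^{-1}\,, \qquad {\bf g}:=\big(1_\cN(X_j)\,g(X_j)\big)_{0\leq j\leq m}\,, \qquad {\bf w}:=({\bf K}+I)^{-1}{\bf k}(X_0)\,. $$
By block inversion, row $0$ of $({\bf K}_++I)^{-1}$ equals $(1,-{\bf w}^\dagger)/v$, where the Schur complement $v$ satisfies $0<v\leq1+\|\Psi(X_0)\|^2\leq7/3$. The weight ${\bf w}_j$ vanishes unless both $X_0$ and $X_j$ lie in $\cN$. Therefore
$$ 1_\cN(X_0)\big(\hat g_\cN(X_0)-g(X_0)\big) \, = \, -v\,\big(({\bf K}_++I)^{-1}{\bf g}\big)_0+v\sum_{j=1}^m{\bf A}_{0j}\,\varepsilon_j\,. $$
Given the covariates, the second moment of this variable is at most $6\{(({\bf K}_++I)^{-1}{\bf g})_0^2+\sigma^2({\bf A}^2)_{00}\}$. As $X_0,\ldots,X_m$ are exchangeable,
$$ E\int_\cN|\hat g_\cN-g|^2\,d\mu \, \leq \, \frac6{m+1}\,E\big\{\|({\bf K}_++I)^{-1}{\bf g}\|^2+\sigma^2\tr{\bf A}^2\big\}\,. $$
The minimal value of the ridge criterion with responses ${\bf g}$ is ${\bf g}^\dagger({\bf K}_++I)^{-1}{\bf g}$. Hence
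$$ \|({\bf K}_++I)^{-1}{\bf g}\|^2 \, \leq \, {\bf g}^\dagger({\bf K}_++I)^{-1}{\bf g} \, \leq \, (m+1)\sup_\cN|g-\langle\theta,\Psi\rangle|^2+\|\theta\|^2\,. $$
Finally, put $\Sigma:=\sum_{j=0}^m\Psi(X_j)\otimes\Psi(X_j)$. The operator $\Sigma(\Sigma+I)^{-1}$ has the same trace as ${\bf A}$, and it is dominated by both $I$ and $\Sigma$. Splitting its trace between the range of $\Pi$ and the orthogonal complement gives
$$ \tr{\bf A}^2 \, \leq \, \tr{\bf A} \, \leq \, D+(m+1)\sup_\cN\|\Psi-\Pi\Psi\|^2\,. \qedhere $$
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:app}]
Put $a:=2^{t+1}C^2$, and choose $r_0\geq t$ such that $2^{-r_0^2}<1/C$ and $a\sum_{l\geq r_0}2^{-\eta l}\leq1/2$. Let $W_l$ be the linear hull of $F_l$ and $z$. Let $Q_r$ be the orthogonal projection onto $W_r$, let $Q_l$ be that onto $W_l\ominus W_{l-1}$ for $r<l\leq L$, and let $Q_{L+1}$ be that onto $W_L^\bot$. For $l\leq L$ the rank of $Q_l$ is at most $2^{l+1}$. For $y\in\cN$ and $h:=y-z$, condition (\ref{eq:cond}) implies
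\begin{equation} \label{eq:blocks} \|Q_lh\| \, \leq \, 2^t\cdot2^{-lt}\,, \qquad l=r,\ldots,L+1\,. \end{equation}
For $l=r$ this follows from $r\geq t$, and for $l>r$ from $\|Q_lh\|\leq\dist(y,F_{l-1})$.

Consider all words $\ell=(l_1,\ldots,l_k)$ of length $k=k(\ell)\geq0$ with letters in $\{r,\ldots,L+1\}$, and write $|\ell|:=l_1+\cdots+l_k$. By the choice of $r_0$,
\begin{equation} \label{eq:words} \sum_\ell a^{k(\ell)}\,2^{-\eta|\ell|} \, \leq \, \sum_{k\geq0}2^{-k} \, = \, 2\,. \end{equation}
The projections $Q_\ell:=Q_{l_1}\otimes\cdots\otimes Q_{l_k}$ are mutually orthogonal and sum to the identity of ${\cal F}$. Put $\Pi:=\sum_{|\ell|\leq\Lambda}Q_\ell$. A word with $|\ell|\leq\Lambda$ does not contain the letter $L+1$, so that $Q_\ell$ has rank at most $2^{k+|\ell|}$.

The multilinear forms $T_k:=g^{(k)}(z;\cdot)/k!$ have norm at most $C^{k+1}$. Since $\|h\|<1/C$, Taylor's theorem gives
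$$ g(y) \, = \, \sum_{k\geq0}T_k(h,\ldots,h) \, = \, \sum_\ell T_k(Q_{l_1}h,\ldots,Q_{l_k}h)\,, $$
where the last series converges absolutely by (\ref{eq:blocks}) and (\ref{eq:words}). For $|\ell|\leq\Lambda$ let
$$ \theta_\ell \, := \, \sum T_k(e_1,\ldots,e_k)\,e_1\otimes\cdots\otimes e_k\,, $$
where each $e_i$ runs through an orthonormal basis of the range of $Q_{l_i}$. Then $\langle\theta_\ell,\Psi(y)\rangle=T_k(Q_{l_1}h,\ldots,Q_{l_k}h)$ and $\|\theta_\ell\|^2\leq C^{2k+2}2^{k+|\ell|}$. Put $\theta:=\sum_{|\ell|\leq\Lambda}\theta_\ell$, which is an orthogonal sum. By (\ref{eq:words}),
$$ \max\{D,\|\theta\|^2/C^2\} \, \leq \, \sum_{|\ell|\leq\Lambda}a^{k(\ell)}\,2^{|\ell|} \, \leq \, 2\cdot2^{(1+\eta)\Lambda}\,. $$
By (\ref{eq:blocks}) and (\ref{eq:words}), both $|g(y)-\langle\theta,\Psi(y)\rangle|/C$ and $\|\Psi(y)-\Pi\Psi(y)\|$ are at most
$$ \sum_{|\ell|>\Lambda}a^{k(\ell)}\,2^{-t|\ell|} \, \leq \, 2\cdot2^{-(t-\eta)\Lambda}\,. \qedhere $$
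\end{proof}

\begin{proof}[Proof of Theorem \ref{T:up}]
Fix an integer $C\geq1$ and rational numbers $t_0>0$ and $0<\kappa<\kappa'<2t_0/(2t_0+1)$. Let $r_0=r_0(C,t_0,\kappa')$ be as in Theorem \ref{T:local}. For given $L$, call a triple $(i,r,t)$ admissible if $X_i\in U_C$, $r\geq r_0$ and $t\geq t_0$. Define
$$ Z_L(x) \, := \, \sum_{(i,r,t)\ {\rm admissible}}1_{\cN(i,r,t)}(x)\,\big|\hat g_{\cN(i,r,t)}(x)-g(x)\big|^2\,. $$
There are at most $L^4$ terms. Given the pilot sample, each set in the sum satisfies (\ref{eq:cond}) with $F_l=V_{2^l}$ and the exponent $t_0$. Theorem \ref{T:local} yields
$$ E\int Z_L\,d\mu \, \leq \, 36\,(C^2+\sigma^2)\,L^4\,2^{-\kappa'L}\,. $$
By Fubini's theorem, $\sum_L2^{\kappa L}Z_L(x)<\infty$ almost surely for $\mu$-almost every $x$. We discard the union of the null sets over all choices of $(C,t_0,\kappa,\kappa')$, as well as the complement of the support of $\mu$.

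Let $x$ be a remaining site at which $g$ is analytic, and let $t_0<s(x)$. For some integer $C$, a neighbourhood of $x$ is contained in $U_C$. Almost surely, the distance from $x$ to its nearest neighbour among $X_1,\ldots,X_L$ tends to zero. Hence the selected $r$ tends to infinity, and the selected $X_i$ eventually lies in $U_C$. Take $t_1\in(t_0,s(x))$. Almost surely, $\dist(x,V_{2^l})\leq2^{-lt_1}$ for all large $l$. For large $L$ the grid of $t$-values meets $[t_0,t_1]$, so that the selected $t$ exists and is at least $t_0$. Thus the selected triple is eventually admissible, and then $|\hat g_n(x)-g(x)|^2\leq Z_L(x)$. Since $n<2^{L+2}$, and since $t_0$ may be taken arbitrarily close to $s(x)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:span}]
Fix a rational $t>0$ and an integer $l_0$, and let
$$ A \, := \, \{y:\dist(y,F_l)\leq2^{-lt}\mbox{ for all }l\geq l_0\}\,. $$
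It suffices to show that $s\geq t$ almost everywhere on $A$. Let $l\geq l_0$ and $m=m_l:=l^22^l$. Consider independent covariates $X_0,\ldots,X_m$, and put ${\cal I}:=\{i:X_i\in A\}$. Write $X_i=X_i'+X_i''$ with $X_i'\in F_l$ and $X_i''\perp F_l$. Let ${\bf Q}$ be the orthogonal projection of $\mathbb{R}^{\cal I}$ onto $\{b:\sum_ib_iX_i'=0\}$. This subspace has codimension at most $2^l$. Hence $\sum_i(1-{\bf Q}_{ii})\leq2^l$, and at most $2^{l+1}$ indices satisfy ${\bf Q}_{ii}<1/2$. The vectors
$$ v_i \, := \, \sum_{j\in{\cal I}}{\bf Q}_{ij}X_j \, = \, \sum_{j\in{\cal I}}{\bf Q}_{ij}X_j''\,, \qquad i\in{\cal I}\,, $$
satisfy $\sum_i\|v_i\|^2\leq\sum_{j\in{\cal I}}\|X_j''\|^2\leq(m+1)2^{-2lt}$. So at most $(m+1)/l^2$ of them have norm larger than $l2^{-lt}$. For each remaining $i\in{\cal I}$, the distance from $X_i$ to the linear hull of the other covariates is at most $\|v_i\|/{\bf Q}_{ii}\leq2l2^{-lt}$. By exchangeability,
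$$ P\big[X_0\in A,\ \dist(X_0,V_{m_l})>2l\,2^{-lt}\big] \, \leq \, 3/l^2\,. $$
The claim now follows from the Borel--Cantelli lemma, the monotonicity of $\dist(X_0,V_m)$ in $m$, and $\log_2m_l\sim l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:window}]
The bounds on $w_{k,\rho}$ follow from $1-v^2/6\leq\operatorname{sinc}v$ and $|\operatorname{sinc}v|\leq1$. As $w_{k,\rho}$ is an entire function of $\|y\|^2$, the product $g:=fw_{k,\rho}$ is infinitely differentiable. From $|\operatorname{sinc}v|\leq1/|v|$ we get $|g|\leq(k\rho)^k\|f\|$ on $H$.

Fix $y\in H$ and a unit vector $u$. For complex $\zeta$ and $v$ we have $|\zeta^2+2\zeta\langle y,u\rangle+\|y\|^2|\leq(|\zeta|+\|y\|)^2$ and $|\operatorname{sinc}v|\leq e^{|v|}$. Hence $\zeta\mapsto g(y+\zeta u)$ extends to an entire function of exponential type at most $1/\rho\leq1$. By Bernstein's inequality \cite[Chapter 11]{B54}, all derivatives of such a function are bounded on $\mathbb{R}$ by its supremum on $\mathbb{R}$. Thus $|g^{(j)}(y;u,\ldots,u)|\leq(k\rho)^k\|f\|$ for all $j$. By Banach's theorem \cite{B38}, the norm of a symmetric multilinear form on a Hilbert space equals its supremum over equal unit arguments. This proves the lemma.
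\end{proof}

The next proofs use three standard facts.
\begin{itemize}
\item Schur's test: if a symmetric kernel $c\geq0$ satisfies $\int c(u,v)\,d\nu(v)\leq\tau$ for all $u$, then its integral operator on $L_2(\nu)$ has norm at most $\tau$.
\item A centered Gaussian symmetric $N\times N$ matrix ${\bf A}$ satisfies
\begin{equation} \label{eq:tropp} E\|{\bf A}\| \, \leq \, \big(2\,\|E{\bf A}^2\|\,\log(2N)\big)^{1/2} \end{equation}
in the operator norm, see \cite[Theorem 4.1.1]{T15}.
\item If $Z$ is a standard Gaussian vector in $(\mathbb{R}^d)^{\otimes k}$, then
\begin{equation} \label{eq:tensor} E\sup_{\|u\|\leq1}|\langle Z,u^{\otimes k}\rangle| \, \leq \, 2k\sqrt d\,. \end{equation}
This follows from the Sudakov--Fernique inequality, since $\|u^{\otimes k}-v^{\otimes k}\|\leq k\|u-v\|$ on the unit ball.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{L:key}]
Put $J:=\lceil\delta^{-2}\rceil$, $k_j:=2\cdot4^j$ and $k_*:=k_J$. Throughout, $d$ is large in terms of $\delta$. Let $S_0$ be the unit sphere, and define recursively, for $j=0,\ldots,J$,
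\begin{align*}
a_j(u) & :=\int_{S_j}\langle u,v\rangle^{k_j}\,d\nu(v)\,, & T_j & :=\int_{S_j}a_j\,d\nu\,, \\
\tau_j & :=d^{2\delta}\,T_j\,, & S_{j+1} & :=\{u\in S_j:a_j(u)\leq\tau_j\}\,.
\end{align*}
The exponents $k_j$ are even. If $\nu(S_j)>0$, then $T_j>0$, because some small cap meets $S_j$ in a set of positive measure. In that case $\nu(S_j\setminus S_{j+1})\leq d^{-2\delta}$ by Markov's inequality. By induction, all the sets $S_0,\ldots,S_{J+1}$ have measure at least $d^{-\delta}-(J+1)d^{-2\delta}\geq d^{-4\delta}$. By Schur's test,
\begin{equation} \label{eq:schur} \mbox{the kernel }\langle u,v\rangle^{k_j}\mbox{ has operator norm at most }\tau_j\mbox{ on }L_2(S_{j+1},\nu)\,. \end{equation}

\emph{Diffuse case: $T_{j+1}<d^{-\delta}T_j$ for all $j<J$.} Since $T_0\leq1$, we have $T_J\leq d^{-J\delta}\leq d^{-1/\delta}$. Take
$$ k:=k_J\,, \qquad S:=S_{J+1}\,, \qquad M:=d^{1/(2\delta)}\,, \qquad f(u):=d^{-1/2}\langle Z,u^{\otimes k}\rangle\,, $$
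with $Z$ as in (\ref{eq:tensor}). Then $E\|f\|\leq2k\leq d^\delta$, which is (a). The covariance function is $c(u,v)=\langle u,v\rangle^k/d$. Thus $c(u,u)=M^{-2\delta}$ on the sphere, which gives (b). By (\ref{eq:schur}), the norm in (c) is at most $\tau_J/d\leq d^{-1/\delta}=M^{-2}$.

\emph{Clustered case: $T_{j+1}\geq d^{-\delta}T_j$ for some $j<J$.} Put $k:=k_j$ and $\Phi(v):=v^{\otimes k}\in\mathbb{R}^{d^k}$, and let $\tilde\nu$ be the restriction of $\nu/\tau_j$ to $S_{j+1}$. The matrix $\int\Phi\Phi^\dagger\,d\tilde\nu$ has the same nonzero eigenvalues as the integral operator with kernel $\langle\Phi(u),\Phi(v)\rangle=\langle u,v\rangle^k$ on $L_2(\tilde\nu)$. By (\ref{eq:schur}) its norm is at most one. In particular,
\begin{equation} \label{eq:carleson} \int\langle u,v\rangle^{2k}\,d\tilde\nu(v) \, \leq \, 1 \qquad\mbox{for all unit vectors }u\,. \end{equation}
Let $\xi$ be Gaussian white noise with intensity $\tilde\nu$, and define
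$$ {\bf A} \, := \, \int\Phi(v)\Phi(v)^\dagger\,\xi(dv)\,, \qquad f(u) \, := \, \Phi(u)^\dagger{\bf A}\,\Phi(u) \, = \, \int\langle u,v\rangle^{2k}\,\xi(dv)\,. $$
The degree of $f$ is $2k\leq k_*$. As $\|\Phi(v)\|=1$ on the sphere, $E{\bf A}^2=\int\Phi\Phi^\dagger\,d\tilde\nu$. So (\ref{eq:tropp}) yields
$$ E\|f\| \, \leq \, E\|{\bf A}\| \, \leq \, \big(2\log(2d^k)\big)^{1/2} \, \leq \, d^\delta\,, $$
which is (a). The covariance function is
$$ c(u,u') \, = \, \int\langle u,v\rangle^{2k}\langle u',v\rangle^{2k}\,d\tilde\nu(v) \, \geq \, 0\,. $$
We bound $\langle u',v\rangle^{2k}$ by $\langle u',v\rangle^2$ and use (\ref{eq:flat}) and (\ref{eq:carleson}). This gives $\int c(u,u')\,d\nu(u')\leq d^{-1/2}$ for all unit vectors $u$. By Schur's test, (c) holds with $M:=d^{1/4}$ for every Borel set $S$.

Finally, $c(u,u)\leq1$ by (\ref{eq:carleson}). Since $4k=k_{j+1}$, we also have
$$ \int_{S_{j+1}}c(u,u)\,d\nu(u) \, = \, T_{j+1}/\tau_j \, \geq \, d^{-3\delta}\,. $$
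Hence the set $S:=\{u\in S_{j+1}:c(u,u)\geq d^{-4\delta}\}$ has measure at least $d^{-3\delta}-d^{-4\delta}\geq d^{-4\delta}$. As $d^{-4\delta}=M^{-16\delta}$, this proves (b).
\end{proof}

Both lower bounds use a random regression function $G=\sum_\iota G_\iota$, independent of $(X_j,\varepsilon_j)_{j\geq1}$. Its countably many components are independent centered Gaussian elements of finite-dimensional subspaces of $\cG$, with $\sum_\iota E\|G_\iota\|_\cG\leq1/2$. The series converges almost surely in $\cG$, and $\|G\|_\cG\leq1$ with probability at least $1/2$. We write $\bar P$ for probabilities in the model $Y_j=G(X_j)+\varepsilon_j$, and put
$$ \pi_n(x,\kappa) \, := \, \bar P\big[\,|\tilde g_n(x)-G(x)|^2\leq n^{-\kappa}\big]\,. $$
It suffices to show that
\begin{equation} \label{eq:goal} \liminf_{n\to\infty}\,\pi_n(x,\kappa) \, = \, 0 \end{equation}
for $\mu$-almost every $x$ in the set under consideration, and all $\kappa$ in the stated range. Indeed, by Fatou's lemma, (\ref{eq:goal}) implies (\ref{eq:fail}) at $(x,\kappa)$ for almost every realization $g$ of $G$. By Fubini's theorem, almost every realization then satisfies (\ref{eq:fail}) for $\mu$-almost every such $x$ and all rational $\kappa$ in the range. The other $\kappa$ follow by monotonicity, and some of these realizations have norm at most one.

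To bound $\pi_n$, suppose that $G(x)$ is conditionally normal given a $\sigma$-algebra for which the data are measurable. If its conditional variance is at least $v$ outside an event of probability $\beta$, then the bound on the normal density gives
\begin{equation} \label{eq:anti} \pi_n(x,\kappa) \, \leq \, \beta+(n^{-\kappa}/v)^{1/2}\,. \end{equation}

\begin{proof}[Proof of Theorem \ref{T:low}]
If $\Gamma$ has finite rank, then ${\cal R}=H$ and there is nothing to prove. Otherwise, let $\Pi_l$ be the orthogonal projection onto the linear hull of $\{\varphi_j:2^l\leq j<2^{l+1}\}$. We identify its range with $\mathbb{R}^d$, where $d=2^l$. Since $\tr\Gamma\leq1$, every unit vector $v$ in this range satisfies $\langle\Gamma v,v\rangle\leq1/d$.

\emph{Step 1: decomposition of the design.} Fix an integer $\rho\geq64$. Put $\delta:=1/\rho$ and $\alpha:=\delta/k_*$, with $k_*$ from Lemma \ref{L:key}. Define
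$$ B_l \, := \, \{x:\|x\|\leq\rho,\ \|\Pi_lx\|\geq d^{-\alpha}\}\,, \qquad u(x) \, := \, \Pi_lx/\|\Pi_lx\|\,. $$
Every $x\notin{\cal R}$ with $\|x\|\leq\rho$ lies in infinitely many $B_l$, for otherwise $\sum_jj^\alpha\langle x,\varphi_j\rangle^2$ would be finite. For a Borel set $B\subseteq B_l$, let $\nu_B$ be the image of $\mu|_B$ under $u$. For all unit vectors $v\in\mathbb{R}^d$,
$$ \int\langle v,u\rangle^2\,d\nu_B(u) \, \leq \, d^{2\alpha}(1+\rho^2)\langle\Gamma v,v\rangle \, \leq \, d^{-1/2}\,, $$
provided that $l$ is large in terms of $\rho$. We only consider such $l$, with $d\geq d_0$ in addition.

Start with $B=B_l$. As long as $\mu(B)\geq d^{-\delta}$, apply Lemma \ref{L:key} to $\nu_B$, and remove the set $B\cap u^{-1}(S)$ from $B$. Each step removes mass at least $d^{-4\delta}$. We obtain at most $d^{4\delta}$ disjoint sets $A_q$, which cover $B_l$ up to a set of measure less than $d^{-\delta}$. Let $f_q$, $c_q$ and $M_q$ be the objects which the lemma provides in step $q$.

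\emph{Step 2: the prior.} Take the polynomials $f_q$ independent for all $(\rho,l,q)$, and put
$$ G_{\rho,l,q}(y) \, := \, b_\rho\,d^{-6\delta}\,f_q(\Pi_ly)\,w_{\deg f_q,\rho}(y)\,. $$
By Lemma \ref{L:window} and property (a), $\sum_qE\|G_{\rho,l,q}\|_\cG\leq b_\rho(k_*\rho)^{k_*}d^{-\delta}$, which is summable in $l$. Choose $b_\rho>0$ so small that the sum over $l$ and $q$ is at most $2^{-\rho}$. Let $G$ be the sum of all these components.

\emph{Step 3: the conditional variance.} Fix $(\rho,l,q)$, write $M=M_q$, and put $n:=\lfloor M\rfloor$. For $x\in A_q$, homogeneity gives $G_{\rho,l,q}(x)=h(x)f_q(u(x))$ with a deterministic factor
$$ h(x) \, \geq \, b_\rho\,d^{-6\delta-\alpha k_*}/2 \, = \, b_\rho\,d^{-7\delta}/2 \, \geq \, b_\rho\,M^{-28\delta}/2\,. $$
We condition on $(X_j,\varepsilon_j)_{j\leq n}$, on all other components of $G$, and on the $n$ values $f_q(\Pi_lX_j)$. These determine the data. For fixed covariates, let $\zeta_1,\ldots,\zeta_{n'}$, $n'\leq n$, be an orthonormal basis of the linear hull of the Gaussian variables $f_q(\Pi_lX_j)$. Then $G(x)$ is conditionally normal with variance
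$$ h(x)^2\,\big\{c_q(u(x),u(x))-e(x)\big\}\,, \qquad e(x) \, := \, \sum_{i=1}^{n'}\operatorname{cov}\big(f_q(u(x)),\zeta_i\big)^2\,. $$
Let $\nu$ and $S$ be the measure and the set from step $q$, so that $u$ maps $\mu|_{A_q}$ to $\nu|_S$. For $\chi\in L_2(S,\nu)$ of norm one, the Cauchy--Schwarz inequality and property (c) yield
$$ \Big|\int_S\chi(u)\operatorname{cov}(f_q(u),\zeta_i)\,d\nu(u)\Big| \, \leq \, \Big(\operatorname{var}\int_S\chi f_q\,d\nu\Big)^{1/2} \, \leq \, M^{-1}\,. $$
Taking the supremum over $\chi$, we find that $\int_{A_q}e\,d\mu\leq nM^{-2}\leq M^{-1}$ for all values of the covariates. Hence $Ee(x)\leq M^{-1/2}$ for all $x\in A_q$ outside a set of measure at most $M^{-1/2}\leq d^{-1/8}$. For these $x$,
$$ \bar P\big[e(x)>M^{-16\delta}/2\big] \, \leq \, 2M^{16\delta-1/2} \, \leq \, 2M^{-1/4}\,. $$
Outside this event, the conditional variance is at least $b_\rho^2M^{-72\delta}/8$ by property (b). Since $n\geq M/2$ and $M\geq d^{1/4}$, inequality (\ref{eq:anti}) gives
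\begin{equation} \label{eq:pi} \pi_n(x,73\delta) \, \leq \, 2d^{-1/16}+C_\rho\,d^{-\delta/8}\,, \end{equation}
with a constant $C_\rho$ which depends on $\rho$ only.

\emph{Step 4: conclusion.} We have shown that (\ref{eq:pi}) holds, with some $n\geq\lfloor d^{1/4}\rfloor$, for all $x\in B_l$ outside a set of measure at most $d^{-\delta}+d^{4\delta-1/8}$. These measures are summable in $l$. By the Borel--Cantelli lemma, $\mu$-almost every $x\notin{\cal R}$ with $\|x\|\leq\rho$ satisfies (\ref{eq:pi}) for infinitely many $l$. This is (\ref{eq:goal}) for all $\kappa\geq73/\rho$. As $\rho\geq64$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $R_l$ be the spectral projection of $E\,X_1\otimes X_1$ for the interval $(2^{-l-1},2^{-l}]$, and let $d_l={\cal O}(2^l)$ be its rank. By (\ref{eq:p}) there is an infinite set ${\cal L}$ of indices along which $d_l=2^{l(p+o(1))}$. We have $E\|R_lX_1\|^2\geq d_l2^{-l-1}$. Moreover, $E\|R_lX_1\|^4\leq C_2(E\|R_lX_1\|^2)^2$ by (\ref{eq:mom}) and Minkowski's inequality. By the Paley--Zygmund inequality, each set $\{x:\|R_lx\|^2\geq d_l2^{-l-2}\}$ has measure at least $1/(4C_2)$. Hence so has the set $B$ of those $x$ which lie in this set for infinitely many $l\in{\cal L}$.

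For $k\geq1$ and $l\in{\cal L}$, take independent standard Gaussian vectors $Z_{k,l}$ in the $k$th tensor power of the range of $R_l$, and put
$$ G_{k,l}(y) \, := \, b_k\,2^{-l}\,\langle Z_{k,l},(R_ly)^{\otimes k}\rangle\,w_{k,k}(y)\,. $$
By Lemma \ref{L:window} and (\ref{eq:tensor}), $E\|G_{k,l}\|_\cG\leq2b_kk^{2k+1}2^{-l}\sqrt{d_l}$. So we can choose $b_k>0$ such that these expectations sum to at most $1/2$. Let $G:=\sum_{k,l}G_{k,l}$. The covariance function of $G_{k,l}$ is
$$ c(x,y) \, = \, b_k^2\,4^{-l}\,\langle R_lx,R_ly\rangle^k\,w_{k,k}(x)\,w_{k,k}(y)\,. $$
Since $E\langle R_lx,X_1\rangle^2\leq2^{-l}\|R_lx\|^2$, condition (\ref{eq:mom}) implies
\begin{equation} \label{eq:cc} E\,c(x,X_1)^2 \, \leq \, C_k\,b_k^2\,4^{-l}\,2^{-lk}\,c(x,x)\,. \end{equation}

Fix $x\in B$ and $\kappa>1-p$. Choose $k\geq\|x\|$ with $1-p+2/k<\kappa$, and put $n:=2^{lk}$. Given the data and all components other than $G_{k,l}$, the variable $G(x)$ is normal. With ${\bf c}:=(c(x,X_j))_j$ and ${\bf C}:=(c(X_j,X_{j'}))_{j,j'}$, its variance is
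$$ c(x,x)-{\bf c}^\dagger({\bf C}+\sigma^2I)^{-1}{\bf c} \, \geq \, c(x,x)-\sigma^{-2}\sum_{j=1}^nc(x,X_j)^2\,. $$
By (\ref{eq:cc}) and Markov's inequality, this is at least $c(x,x)/2$ outside an event of probability ${\cal O}(4^{-l})$. For infinitely many $l\in{\cal L}$,
$$ c(x,x) \, \geq \, b_k^2\,4^{-l-1}\,(d_l\,2^{-l-2})^k \, = \, n^{-(1-p)-2/k+o(1)}\,. $$
By (\ref{eq:anti}), $\pi_n(x,\kappa)\to0$ along these $l$. This proves (\ref{eq:goal}).
\end{proof}

\end{document}
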